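\documentclass[a4paper,10pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}{Definition}[section]
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\Dcal}{\mathcal{D}}
\newcommand{\Lcal}{\mathcal{L}}
\newcommand{\Ucal}{\mathcal{U}}
\newcommand{\ep}{\epsilon}

\title{\textbf{Spreading speeds for almost periodic Fisher--KPP equations with slowly decaying initial data: a proof by the maximum principle}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent\textbf{Abstract}\quad
Liang, Xu and Zhou recently located the level sets of solutions of the almost periodic Fisher--KPP equation whose initial data decay exponentially or more slowly. Their proof derives and solves a Hamilton--Jacobi equation. We give a short proof from the maximum principle and the known approximate eigenfunctions of the linearized operator. It treats all decay rates at once, and it uses neither viscosity solutions nor any earlier spreading theorem. An example shows that, for the solution to tend to $1$ behind the front, the positivity assumption on the reaction term has to be read uniformly in space.

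\section{Introduction and main results}

We consider the Cauchy problem
\begin{equation}\label{eq:main}
\begin{cases}
u_t=\Dcal u+f(x,u), & t>0,\ x\in\RR,\\
u(0,x)=u_0(x)\in[0,1], & x\in\RR,
\end{cases}
\qquad\text{where }\Dcal u:=\partial_x(a(x)\partial_xu)+b(x)\partial_xu .
\end{equation}
Put $c(x):=\partial_sf(x,0)$. Our standing hypotheses are those of Liang, Xu and Zhou \cite{LXZ}.

\smallskip\noindent
(\textbf{A1}) For some $\alpha\in(0,1)$, $a\in C^{1,\alpha}(\RR)$ and $b\in C^\alpha(\RR)$, with uniform H\"older bounds. Both functions are almost periodic, and $\inf a>0$.\\
(\textbf{F1}) $f(x,\cdot)$ is $C^1$, and $c\in C^\alpha(\RR)$ is almost periodic with $\inf c>0$.\\
(\textbf{F2}) $f(x,0)=f(x,1)=0$, and $0<f(x,s)\le c(x)s$ for $0<s<1$.\\
(\textbf{F3}) $f(x,s)\ge c(x)s-Cs^{1+\beta}$ for $0<s<s_0$, with constants $\beta>0$, $s_0\in(0,1)$ and $C\ge0$.

\smallskip\noindent
In particular $a,a',b,c$ are bounded and almost periodic. In assertions that $u$ tends to $1$, the positivity in (\textbf{F2}) must be uniform in $x$:

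\smallskip\noindent
(\textbf{F4}) $\inf_{\RR\times J}f>0$ for every compact interval $J\subset(0,1)$.

\smallskip\noindent
This follows from (\textbf{F1})--(\textbf{F3}) when $f(x,\cdot)$ is concave, which is the example given in \cite{LXZ}. It is not listed in \cite{LXZ}, but it is part of the hypotheses of \cite{BN}, whose argument is invoked there for the convergence to $1$. Section \ref{sec:example} shows that this convergence can fail without it. We use (\textbf{F4}) for nothing else.

The study of \eqref{eq:main} with constant coefficients goes back to Fisher \cite{F} and to Kolmogorov, Petrovsky and Piskunov \cite{KPP}. The basic question is the position, for large $t$, of the level sets
\[
E^\pm_\theta(t):=\{x:\ \pm x>0,\ u(t,x)=\theta\},\qquad 0<\theta<1 .
\]

\begin{definition}\label{def:speed}
We call $\omega^\pm\in(0,+\infty]$ the spreading speeds of \eqref{eq:main} for a class $\Ucal$ of initial data if, for every $u_0\in\Ucal$,
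\[
\lim_{t\to+\infty}\sup_{\pm x\ge\omega t}u(t,x)=0\quad\forall\,\omega>\omega^\pm,
\qquad
\lim_{t\to+\infty}\sup_{0\le\pm x\le\omega t}|u(t,x)-1|=0\quad\forall\,\omega\in(0,\omega^\pm).
\]
\end{definition}

An infinite speed thus means that the second limit holds for every finite $\omega$. The convention in \cite{LXZ} has to be understood in this way, since for the data below $u(t,x)\to0$ as $|x|\to\infty$ at each fixed time; see \eqref{eq:upper}.

For compactly supported data, Berestycki and Nadin \cite{BN} expressed the speeds through the operators $\Lcal:=\Dcal+c$ and
\[
L_p\phi:=e^{-px}\Lcal(e^{px}\phi)=(a\phi')'+(b+2pa)\phi'+\big(ap^2+(a'+b)p+c\big)\phi,\qquad p\in\RR .
\]
Call $\phi\in C^2(\RR)$ admissible if $\phi>0$, $\phi'/\phi$ is bounded, and $\ln\phi(x)=o(|x|)$ as $|x|\to\infty$. The generalized principal eigenvalues of $L_p$ are
\begin{align*}
\underline\lambda(p)&:=\sup\{\lambda:\ L_p\phi\ge\lambda\phi\text{ on $\RR$ for some admissible }\phi\},\\
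\overline\lambda(p)&:=\inf\{\lambda:\ L_p\phi\le\lambda\phi\text{ on $\RR$ for some admissible }\phi\}.
\end{align*}
Almost periodicity enters our proof only through the following fact about linear ordinary differential operators, which is also the starting point of \cite{LXZ}.

\begin{proposition}[{\cite[Theorem 2.4 and its proof]{BN}, based on \cite{LS}}]\label{prop:eigen}
For every $p\in\RR$ one has $\underline\lambda(p)=\overline\lambda(p)=:\lambda(p)$. For every $\delta>0$ there is $\phi\in C^2(\RR)$, with $\inf\phi>0$ and with $\phi,\phi'$ bounded, such that
\begin{equation}\label{eq:eigen}
|L_p\phi-\lambda(p)\phi|\le\delta\phi\quad\text{on }\RR .
\end{equation}
\end{proposition}

One takes $\phi=e^{w_\ep}$ with $\ep$ small, where $w_\ep$ is the bounded solution of $L_pe^{w}=\ep we^{w}$; the cited result is that $\ep w_\ep\to\lambda(p)$ uniformly. As in \cite{LXZ}, we assume

\smallskip\noindent
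(\textbf{A2}) $\lambda(p)>0$ for all $p\in\RR$.

\smallskip\noindent
The function $\lambda$ is convex: take geometric means of test functions and note that $e^{-w}\Lcal e^w=(aw')'+a(w')^2+bw'+c$ is convex in $w$. The test function $\phi\equiv1$ shows that $\lambda$ grows at least quadratically. Hence $\lambda(\mp p)/p$ attains its minimum over $p>0$ at some $p_\pm$. These minima are the speeds for compactly supported data found in \cite{BN}.

We now describe the initial data. Given $p_0^\pm\in[0,+\infty)$, let $\Ucal_{p_0^-,p_0^+}$ be the class of $u_0:\RR\to[0,1]$ that equal $e^{-h}$ on some set $\{|x|\ge R_0\}$, where $h$ is $C^2$, $xh'(x)>0$ on this set, and
\begin{equation}\label{eq:h}
h(x)\to+\infty,\qquad h'(x)\to\pm p_0^\pm,\qquad h''(x)\to0\qquad\text{as }x\to\pm\infty .
\end{equation}
We extend $h$ in any way to a $C^2$ function on $\RR$, so that $h'$ and $h''$ are bounded. We write $h^{-1}$ for the inverse of $h|_{[R_0,+\infty)}$. Of the solution we use only that $0\le u\le1$, that it is classical for $t>0$, and that it is continuous up to $t=0$ on $\{|x|>R_0\}$.

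In homogeneous media, the dependence of the speed on an exponential tail is classical \cite{Br,U}. When $p_0^+=0$ the level sets accelerate, and they were located by Hamel and Roques \cite{HR} in homogeneous media and by Henderson \cite{He} in periodic media. In almost periodic media, transition fronts were constructed by Nadin and Rossi \cite{NR}, but fast fronts need not exist \cite{LXZZ}, so comparison with fronts does not settle the question. It was settled by Liang, Xu and Zhou, and the purpose of this paper is to give a simpler proof of their theorem.

\begin{theorem}[{\cite[Theorem 1.1]{LXZ}}]\label{thm:main}
Assume (\textbf{A1})--(\textbf{A2}) and (\textbf{F1})--(\textbf{F4}). The spreading speeds of \eqref{eq:main} for $\Ucal_{p_0^-,p_0^+}$ exist and are
\begin{equation}\label{eq:speed}
\omega^\pm=
\begin{cases}
\lambda(\mp p_\pm)/p_\pm&\text{if }p_0^\pm>p_\pm,\\
\lambda(\mp p_0^\pm)/p_0^\pm&\text{if }0<p_0^\pm\le p_\pm,\\
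+\infty&\text{if }p_0^\pm=0 .
\end{cases}
\end{equation}
If $p_0^+=0$, then
\begin{equation}\label{eq:acc}
\begin{cases}
\lim\limits_{t\to+\infty}\ \sup\limits_{0\le x\le h^{-1}(\mu t)}|u(t,x)-1|=0&\text{for }0<\mu<\lambda(0),\\
\lim\limits_{t\to+\infty}\ \sup\limits_{x\ge h^{-1}(\mu t)}u(t,x)=0&\text{for }\mu>\lambda(0).
\end{cases}
\end{equation}
For each $\theta\in(0,1)$, each small $\ep>0$ and all large $t$,
\begin{equation}\label{eq:level}
E_\theta^+(t)\subset
\begin{cases}
[(\omega^+-\ep)t,(\omega^++\ep)t]&\text{if }p_0^+>0,\\
h^{-1}\big([(\lambda(0)-\ep)t,(\lambda(0)+\ep)t]\big)&\text{if }p_0^+=0 .
\end{cases}
\end{equation}
The analogues of \eqref{eq:acc} and \eqref{eq:level} hold on the negative half-line.
\end{theorem}

The three cases become one if position is measured by $h(x)$ instead of $x$. Set
\begin{equation}\label{eq:Lambda}
\Lambda^\pm:=\inf_{0<\kappa\le1}\frac{\lambda(\mp\kappa p_0^\pm)}{\kappa}.
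\end{equation}
These numbers are positive, by (\textbf{A2}) and the continuity of $\lambda$. We prove that the transition takes place where $h(x)=\Lambda^\pm t+o(t)$.

\begin{theorem}\label{thm:unified}
Assume (\textbf{A1})--(\textbf{A2}) and (\textbf{F1})--(\textbf{F3}), and let $u_0\in\Ucal_{p_0^-,p_0^+}$.\\
(i) If $\mu>\Lambda^\pm$, then $\sup\{u(t,x):\pm x\ge0,\ h(x)\ge\mu t\}\to0$ as $t\to+\infty$.\\
(ii) If $0<\mu<\Lambda^\pm$, then $\inf\{u(t,x):\pm x\ge0,\ h(x)\le\mu t\}$ stays bounded away from $0$ as $t\to+\infty$.\\
(iii) If (\textbf{F4}) also holds, then the infimum in (ii) tends to $1$.
\end{theorem}

One more paragraph of proof gives the half-line result \cite[Theorem 1.2]{LXZ}. We state the convergence to $1$ away from $x=0$, as a Dirichlet condition there would require.

\begin{theorem}\label{thm:half}
Assume (\textbf{A1})--(\textbf{A2}) and (\textbf{F1})--(\textbf{F3}). Let $0\le u\le1$ solve $u_t=\Dcal u+f(x,u)$ for $t>0$, $x>0$. Suppose that, for large $x$, all limit values of $u$ at $(0,x)$ lie in $[e^{-h(x)},e^{-g(x)}]$, where $h$ and $g$ are $C^2$, increasing, and satisfy \eqref{eq:h} at $+\infty$ with the same $p_0^+$. If $0<\mu<\Lambda^+<\nu$ and $d>0$, then
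\[
\lim_{t\to+\infty}\ \sup_{x\ge g^{-1}(\nu t)}u(t,x)=0,
\qquad
\liminf_{t\to+\infty}\ \inf_{d\le x\le h^{-1}(\mu t)}u(t,x)>0 .
\]
Under (\textbf{F4}), $u\to1$ uniformly for $d(t)\le x\le h^{-1}(\mu t)$ whenever $d(t)\to+\infty$.
\end{theorem}

The proof in \cite{LXZ} rescales $\ln u$, shows that its half-relaxed limits satisfy a Hamilton--Jacobi obstacle problem, and solves that problem by dynamic programming and convex duality. It also uses the spreading theorem for compactly supported data. Here we compare $u$ directly with a weight $e^{Z}$, which equals $1$ behind the front and is comparable to $e^{\mu t-h(x)}$ far ahead of it. We let $Z$ bend so slowly that it is almost affine on every box of a fixed size. If $ue^{-Z}$ were not bounded below, a single barrier on such a box would give a contradiction at a point where this ratio is nearly minimal. The slopes through which $Z$ passes account for the infimum in \eqref{eq:Lambda}.

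Several ingredients are borrowed. The barrier in Lemma \ref{lem:growth} is an unscaled form of Evans's perturbed test function \cite{E}, which is used with the eigenfunctions \eqref{eq:eigen} in \cite{BN,LXZ}. A related local growth estimate, without the exponential tilt, is \cite[Lemma 3.2]{LXZZ}. Touching the solution with a paraboloid, as in Lemma \ref{lem:one}, follows Evans and Souganidis \cite{ES}. Barriers built from $u_0(x)e^{\mu t}$ appear in \cite{HR}, and $h(x)$ underlies the scaling in \cite{LXZ}.

\medskip
\textbf{Outline of this paper:} Section 2 contains the estimates on a box. Section 3 proves the global upper and lower bounds. In Section 4 we deduce the theorems and give the example concerning (\textbf{F4}).

\section{Local estimates of the solution}

By (\textbf{F2}),
\begin{equation}\label{eq:linear}
\Dcal u\le u_t\le\Lcal u .
\end{equation}
The first inequality and the strong maximum principle give $u>0$ for $t>0$.

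We first note that the function $\phi$ of \eqref{eq:eigen} works for every exponent whose slope is close to $p$ and changes slowly.

\begin{lemma}\label{lem:phase}
Let $p\in\RR$ and $\delta>0$, and let $\phi$ be as in Proposition \ref{prop:eigen}. There is $r>0$ such that, for every $C^2$ function $\Psi(t,x)$, the function $v=\phi e^\Psi$ satisfies
\[
\big|v_t-\Lcal v-(\Psi_t-\lambda(p))v\big|\le2\delta v
\quad\text{wherever }|\Psi_x-p|\le r\text{ and }|\Psi_{xx}|\le r .
\]
\end{lemma}

\begin{proof}
At a given point put $q=\Psi_x$. Then
\[
\frac{\Lcal v}{v}=\frac{L_p\phi}{\phi}+(q-p)\Big(2a\frac{\phi'}{\phi}+a(q+p)+a'+b\Big)+a\Psi_{xx}.
\]
The first term is within $\delta$ of $\lambda(p)$. The other two are $O(r)$, uniformly in $x$.
\end{proof}

For $t_0>T\ge1$ and $x_0\in\RR$, define
\[
Q_T(t_0,x_0):=[t_0-T,t_0]\times[x_0-T,x_0+T],
\qquad
\rho(t,x):=1+\frac{t-t_0}{T}-\frac{(x-x_0)^2}{T^2}.
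\]
Then $\rho(t_0,x_0)=1$, and $\rho\le0$ on the parabolic boundary (the bottom and the two sides) of $Q_T$. Throughout $Q_T$ we have $\rho\le1$ and $|\rho_t|,|\rho_x|,|\rho_{xx}|\le2/T$. We use the comparison principle in the following form, for $v\in C^2(Q_T)$.

\smallskip\noindent
(\textbf{C}) \emph{If $v<u$ on the parabolic boundary of $Q_T$, and $v_t-\Dcal v<f(x,v)$ wherever $v=u$, then $v<u$ in $Q_T$.}

\smallskip\noindent
Indeed, at a first point of contact we would have $v_t-\Dcal v\ge u_t-\Dcal u=f(x,v)$.

The next lemma says that, where $u$ is small, a profile of logarithmic slope $p$ cannot grow at a rate below $\lambda(p)$.

\begin{lemma}\label{lem:growth}
Let $\sigma<\lambda(p)$. There are $T\ge1$ and $\eta>0$ such that, for all $t_0>T$ and $x_0\in\RR$, the inequality
\begin{equation}\label{eq:box}
u(t,x)\ge\tfrac13u(t_0,x_0)\,e^{\sigma(t-t_0)+p(x-x_0)}\quad\text{in }Q_T(t_0,x_0)
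\end{equation}
implies $u(t_0,x_0)\ge\eta$.
\end{lemma}

\begin{proof}
Put $\delta=(\lambda(p)-\sigma)/4$ and take $\phi,r$ from Lemma \ref{lem:phase}. Multiply $\phi$ by a constant so that $\sup\phi<1/3$, and let $A=-\ln\inf\phi>0$. Fix $T\ge1$ with $2A/T\le\min\{r,\delta\}$. By (\textbf{F3}) there is $s_1>0$ such that $f(x,s)>(c(x)-\delta)s$ for $0<s\le s_1$. Set $\eta=s_1e^{-A-(|\sigma|+|p|)T}$.

Suppose that \eqref{eq:box} holds and $u(t_0,x_0)<\eta$. Consider
\[
v(t,x):=u(t_0,x_0)\,\phi(x)\exp\big(\sigma(t-t_0)+p(x-x_0)+A\rho(t,x)\big).
\]
On the parabolic boundary $\rho\le0$, so $v<u$ there by \eqref{eq:box}. In $Q_T$ we have $0<v\le s_1$, and Lemma \ref{lem:phase} gives
\[
v_t-\Lcal v\le(\sigma+\delta-\lambda(p)+2\delta)v=-\delta v .
\]
Thus $v_t-\Dcal v\le(c-\delta)v<f(x,v)$, and (\textbf{C}) yields $v(t_0,x_0)<u(t_0,x_0)$. This contradicts $\phi(x_0)e^A\ge1$.
\end{proof}

\begin{lemma}\label{lem:one}
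Assume (\textbf{F4}), and let $\eta,\ep\in(0,1)$. There is $T\ge1$ such that, for all $t_0>T$ and $x_0\in\RR$, the inequality $u\ge\eta$ in $Q_T(t_0,x_0)$ implies $u(t_0,x_0)>1-\ep$.
\end{lemma}

\begin{proof}
Take $v=(1-\ep)\rho$. On the parabolic boundary, $v\le0<u$. Wherever $v=u$ we have $\eta\le v\le1-\ep$, so $f(x,v)$ is bounded below by a positive constant depending only on $\eta$ and $\ep$. Since $v_t-\Dcal v=O(1/T)$ uniformly, (\textbf{C}) applies for large $T$.
\end{proof}

\section{Bounding the solution from above and below}

We use the maximum principle on half-lines in its standard form: a subsolution of $w_t=\Lcal w$ or of $w_t=\Dcal w$ that is bounded above, and is nonpositive on the parabolic boundary, is nonpositive.

\begin{proposition}\label{prop:upper}
If $\nu>\Lambda^\pm$, there are $\kappa\in(0,1]$ and $K,R>0$ such that
\begin{equation}\label{eq:upper}
u(t,x)\le Ke^{\kappa(\nu t-h(x))}\quad\text{for }t>0,\ \pm x\ge R .
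\end{equation}
\end{proposition}

\begin{proof}
We treat the sign $+$; the other is symmetric. By \eqref{eq:Lambda} there is $\kappa\in(0,1]$ with $2\delta:=\kappa\nu-\lambda(-\kappa p_0^+)>0$. Apply Lemma \ref{lem:phase} with $p=-\kappa p_0^+$ and $\Psi=\kappa(\nu t-h(x))$. By \eqref{eq:h} there is $R>R_0$ such that $v=\phi e^\Psi$ satisfies $v_t\ge\Lcal v$ for $x\ge R$. Multiply $\phi$ by a constant so that $\inf\phi\ge e^{h(R)}$. Since $h\ge0$ on $[R,+\infty)$, we get $v\ge1\ge u$ at $x=R$ and $v(0,x)\ge e^{-h(x)}=u_0(x)$ for $x\ge R$. By \eqref{eq:linear} and the maximum principle, $u\le v$ for $x\ge R$.
\end{proof}

The lower bound is proved in both directions at once. For this reason we need no prior information about $u$ near the origin.

\begin{proposition}\label{prop:lower}
Let $0<\mu_\pm<\Lambda^\pm$, and put $\mu(x)=\mu_+$ for $x\ge0$ and $\mu(x)=\mu_-$ for $x<0$. Then $u$ has a positive infimum on
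\[
\Omega:=\{(t,x):\ t\ge1,\ h(x)\le\mu(x)t\}.
\]
\end{proposition}

\begin{proof}
The proof has three steps.

\textbf{Step 1:} \emph{For each $\tau>1$, the function $ue^{h}$ has a positive infimum on $[1,\tau]\times\RR$.}

Fix $R>R_0$. Since $h'$ and $h''$ are bounded, $v=e^{-h(x)-Mt}$ satisfies $v_t\le\Dcal v$ for large $M$. The function $u$ is continuous and positive on $[0,\tau]\times\{\pm R\}$, so $\ep v\le u$ there for some $\ep\in(0,1]$. By \eqref{eq:linear} and the maximum principle, $\ep v\le u$ for $0\le t\le\tau$ and $|x|\ge R$. On the compact set $[1,\tau]\times[-R,R]$ the claim follows from $u>0$.

\smallskip
\textbf{Step 2:} \emph{The weights.}

Fix $G\in C^2(\RR)$ with $G=0$ on $(-\infty,1]$, $0\le G'\le1$, and $G'=1$ on $[2,+\infty)$. Then $G(s)\ge\max\{0,s-2\}$ and $G''$ is bounded. For large integers $n$ and $t\ge0$, define
\[
Z_n(t,x):=-n\,G\Big(\frac{h(x)-\mu(x)t}{n}\Big).
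\]
This function vanishes wherever $h(x)\le n$, in particular near $x=0$, so it is $C^2$. Moreover,
\begin{equation}\label{eq:Z}
Z_n=0\ \text{ on }\Omega,\qquad Z_n\le\min\{0,\ 2n+\mu(x)t-h(x)\}.
\end{equation}
Let $\kappa_n(t,x)\in[0,1]$ be the value of $G'$ at $(h(x)-\mu(x)t)/n$. Then
\[
\nabla Z_n:=(\partial_tZ_n,\partial_xZ_n)=\kappa_n\,(\mu(x),-h'(x)),
\qquad
|D^2Z_n|\le\kappa_n|h''(x)|+O(1/n).
\]
Now $\kappa_n=0$ unless $h(x)>n$, which forces $|x|$ to be large. So \eqref{eq:h} shows that, as $n\to\infty$,
\begin{equation}\label{eq:flat}
\operatorname{dist}(\nabla Z_n,\Gamma)\to0\quad\text{and}\quad D^2Z_n\to0\quad\text{uniformly on }[0,+\infty)\times\RR,
\end{equation}
where $\Gamma$ is the union of the two segments $\{(\kappa\mu_\pm,\mp\kappa p_0^\pm):0\le\kappa\le1\}$. Every $(\sigma,p)\in\Gamma$ satisfies $\sigma<\lambda(p)$. For $\kappa>0$ this follows from $\mu_\pm<\Lambda^\pm$, and for $\kappa=0$ from $\lambda(0)>0$.

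\smallskip
\textbf{Step 3:} \emph{For some $n$, the function $ue^{-Z_n}$ has a positive infimum on $[1,+\infty)\times\RR$.}

Since $Z_n=0$ on $\Omega$, this will prove the proposition. Suppose that it is false, and let
\[
m_n(\tau):=\inf_{[1,\tau]\times\RR}ue^{-Z_n}.
\]
Then $m_n(\tau)>0$ by Step 1 and \eqref{eq:Z}, while $m_n(\tau)\to0$ as $\tau\to+\infty$. Choose $\tau_n$ with $2m_n(\tau_n)<\min\{1/n,m_n(n)\}$. Then choose $(t_n,x_n)\in[1,\tau_n]\times\RR$ at which $ue^{-Z_n}<2m_n(\tau_n)$. These choices and $Z_n\le0$ give $t_n>n$, $u(t_n,x_n)<1/n$, and
\begin{equation}\label{eq:min}
u(t,x)\ge\tfrac12u(t_n,x_n)\,e^{Z_n(t,x)-Z_n(t_n,x_n)}\quad\text{for }1\le t\le t_n,\ x\in\RR .
\end{equation}
By \eqref{eq:flat}, along a subsequence $\nabla Z_n(t_n,x_n)$ converges to some $(\sigma,p)\in\Gamma$. Take $T,\eta$ from Lemma \ref{lem:growth} for this pair. By \eqref{eq:flat} and Taylor's formula,
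\[
Z_n(t,x)-Z_n(t_n,x_n)=\sigma(t-t_n)+p(x-x_n)+o(1)\quad\text{uniformly in }Q_T(t_n,x_n).
\]
For large $n$ in the subsequence, \eqref{eq:min} therefore implies \eqref{eq:box} at $(t_n,x_n)$. Hence $u(t_n,x_n)\ge\eta$, contradicting $u(t_n,x_n)<1/n$.
\end{proof}

\section{The spreading speeds and the level sets}

\subsection{Proof of the main results}

\begin{proof}[Proof of Theorem \ref{thm:unified}]
We treat the sign $+$. For (i), apply Proposition \ref{prop:upper} with $\nu\in(\Lambda^+,\mu)$. For large $t$, the supremum in (i) is at most $Ke^{-\kappa(\mu-\nu)t}$.

For (ii), apply Proposition \ref{prop:lower} with $\mu_+\in(\mu,\Lambda^+)$ and any $\mu_-\in(0,\Lambda^-)$. It gives $u\ge\eta>0$ on $\Omega$.

For (iii), fix $\ep\in(0,1)$ and take $T$ from Lemma \ref{lem:one}. If $t_0$ is large, then $Q_T(t_0,x_0)\subset\Omega$ for all $x_0\ge0$ with $h(x_0)\le\mu t_0$. Indeed, for $x_0\le T$ the function $h$ is bounded on the box independently of $t_0$. For $x_0>T$ the box lies in $\{x>0\}$, and on it $h\le\mu t_0+T\|h'\|_\infty\le\mu_+(t_0-T)$. Hence $u(t_0,x_0)>1-\ep$ at all these points.
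\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Again we treat the sign $+$. For $\mu>0$ and large $t$, the set $\{x\ge0:h(x)\le\mu t\}$ is the interval $[0,h^{-1}(\mu t)]$. Since $h(x)/x\to p_0^+$, we have $h^{-1}(\mu t)/t\to\mu/p_0^+\in(0,+\infty]$.

If $p_0^+=0$, then $\Lambda^+=\lambda(0)$, and Theorem \ref{thm:unified} gives \eqref{eq:acc} and $\omega^+=+\infty$. If $p_0^+>0$, it gives
\[
\omega^+=\frac{\Lambda^+}{p_0^+}=\inf_{0<p\le p_0^+}\frac{\lambda(-p)}{p}.
\]
By convexity of $\lambda$, the sublevel sets of $p\mapsto\lambda(-p)/p$ in $(0,+\infty)$ are intervals, so this function is nonincreasing on $(0,p_+]$. The infimum is therefore attained at $\min\{p_0^+,p_+\}$, which proves \eqref{eq:speed}. Finally, for large $t$ and $x>0$, we have shown that $u>\theta$ to the left of the interval in \eqref{eq:level} and $u<\theta$ to its right.
\end{proof}

\subsection{The problem on a half-line}

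\begin{proof}[Proof of Theorem \ref{thm:half}]
Proposition \ref{prop:upper}, with $g$ in place of $h$, involves only large $x$ and gives the first limit. Lemmas \ref{lem:growth} and \ref{lem:one} apply to boxes contained in $\{x>0\}$.

We claim that $\inf_{[1,+\infty)\times J}u>0$ for every compact interval $J\subset(0,+\infty)$. The function $u$ solves a linear equation with the bounded potential $f(x,u)/u$. By the parabolic Harnack inequality \cite{Li}, it suffices to prove the claim for one interval, and there is $H\ge1$ such that
\begin{equation}\label{eq:harnack}
u(t-1,y)\le Hu(t,x)\quad\text{for }t\ge2,\ x\ge2,\ |y-x|\le1 .
\end{equation}
Put $P=2+\ln H$ and $J_n=[2,2+2Pn]$. Let $\xi_n$ be the midpoint of $J_n$, and use the weights $Z_n(x)=-(x-\xi_n)^2/n$. If the claim fails for every $J_n$, the selection in Step 3 above, with $J_n$ in place of $\RR$, gives points with $t_n>n$ and $u(t_n,x_n)<1/n$ for which \eqref{eq:min} holds on $J_n$. If $|x_n-\xi_n|\ge Pn/2$, then a unit step from $x_n$ towards $\xi_n$ increases $Z_n$ by at least $P-1$. As $\frac12e^{P-1}>H$, \eqref{eq:min} would contradict \eqref{eq:harnack}. So the distance from $x_n$ to $\partial J_n$ tends to infinity and $|Z_n'(x_n)|\le P$. Also $Z_n''\to0$. Step 3 now ends as before, with $\sigma=0<\lambda(p)$, and the claim follows.

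Next repeat the proof of Proposition \ref{prop:lower} on $[d,+\infty)$, with a constant in $(\mu,\Lambda^+)$ in place of $\mu(x)$. The claim and $u(t_n,x_n)\to0$ force $x_n\to+\infty$, so the boxes lie in $\{x\ge d\}$ for large $n$. This gives the lower bound. The last assertion follows from Lemma \ref{lem:one}, as in Theorem \ref{thm:unified}(iii).
\end{proof}

\subsection{An example}\label{sec:example}

We show that (\textbf{F4}) cannot be deleted from Theorem \ref{thm:main}. Let $a\equiv1$, $b\equiv0$ and
\[
f(x,s)=s\,(1-2s)_+^2+e^{-x^2}s^2(1-s).
\]
Then $c\equiv1$ and $\lambda(p)=p^2+1$, and (\textbf{A1})--(\textbf{A2}) and (\textbf{F1})--(\textbf{F3}) hold. Formula \eqref{eq:speed} would give $\omega^+\ge2$. Take any $u_0\in\Ucal_{p_0^-,p_0^+}$ with $u_0\le1/2$, and let $v=\frac12+e^{(t-x)/2}$. For $1/2\le s\le1$ and $t\ge0$,
\[
f(x,s)\le\tfrac4{27}e^{-x^2}\le\tfrac14e^{-x/2}\le v_t-v_{xx}.
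\]
So $u-v$ is a subsolution of the heat equation wherever it is positive, and hence $u\le v$. In particular $\limsup_{t\to+\infty}u(t,3t/2)\le1/2$. Under (\textbf{F1})--(\textbf{F3}) alone, parts (i) and (ii) of Theorem \ref{thm:unified} still locate the leading edge, but $u$ need not tend to $1$ behind it.

\end{document}
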